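\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{I\!C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The Mirror Clemens-Schmid Sequence for Nef Divisors}
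\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Thompson attached a four-term exact sequence to the preimage of a general hyperplane under a morphism from a smooth projective variety. We show that an effective nef divisor has such a sequence if and only if it satisfies rational Poincar\'e duality. In particular every smooth nef divisor has one, whether or not it moves. The sequence is exact on the graded pieces of a canonical filtration, which extends the perverse Leray filtration and is in general defined only over the real numbers. The key result allows arbitrary singularities: on a compact K\"ahler manifold, a class annihilated by the top Chern class of a nef vector bundle is already annihilated by the localized top Chern class of every section. We also treat higher codimension and intersection cohomology.
\end{abstract}

\maketitle

\section{Introduction}

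\subsection{Motivation}
Let $\pi\colon Y\to B\subset\bP^N$ be a surjective morphism of complex projective varieties with $Y$ smooth. Let $Z$ be the preimage of a general hyperplane, and let $j\colon U\hookrightarrow Y$ be its complement. Doran and Thompson \cite[Theorem 1.1]{DT} constructed a long exact sequence of mixed Hodge structures
\begin{equation}\label{eq:mcs}
\to H^k_c(U)\xrightarrow{j_!}H^k(Y)\xrightarrow{L}H^{k+2}(Y)(1)\xrightarrow{j^*}H^{k+2}(U)(1)\xrightarrow{\delta}H^{k+2}_c(U)\to,
\end{equation}
where $L$ is cup product with the class of $Z$. They proved that it is exact on the graded pieces of the perverse Leray filtration. Building on \cite{DHT}, they proposed it as the mirror of the Clemens-Schmid sequence, with $L$ in the role of the logarithm of monodromy.

The terms of \eqref{eq:mcs} depend only on the pair $(Y,Z)$. Moreover, the positivity that $L$ shares with a monodromy logarithm is that it lies in the closure of a polarizing cone, which is to say that $Z$ is nef. A nef divisor need not come from any morphism, and it can be arbitrarily singular. This paper answers the question: \emph{which effective nef divisors have a mirror Clemens-Schmid sequence?}

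\subsection{Description of the results}
We say that an effective divisor $Z$ of dimension $d$ \emph{satisfies Poincar\'e duality} if cap product with its fundamental class, counted with multiplicities,
\[D\colon H^k(Z,\bQ)\longrightarrow H_{2d-k}(Z,\bQ),\]
is bijective for all $k$. This holds if the support of $Z$ is smooth or a rational homology manifold, and also in other cases (Example \ref{ex:cubic}). Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $Z$ be an effective nef divisor on a compact K\"ahler manifold $Y$, and let $U=Y-Z$.
\begin{enumerate}
\item If $Z$ satisfies Poincar\'e duality, then there are natural morphisms of mixed Hodge structures $\delta$ making \eqref{eq:mcs} exact.
\item Conversely, if $Y$ is projective and some morphisms of mixed Hodge structures $\delta$ make \eqref{eq:mcs} exact, then $Z$ satisfies Poincar\'e duality.
\item In case \textup{(1)}, the terms of \eqref{eq:mcs} carry a canonical filtration $P_\bullet$ by real mixed Hodge substructures, and \eqref{eq:mcs} is exact on its graded pieces. If $Y$ is projective and $Z$ is the pull-back of an effective ample divisor under a morphism to a projective variety, then $P_\bullet$ is the perverse Leray filtration.
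\end{enumerate}
\end{theorem}

The preimage of a general hyperplane is smooth and nef, so this contains the theorem of \cite{DT}. It also decides exactly which special hyperplanes may be used there. Nefness cannot be dropped (Example \ref{ex:notnef}), and real coefficients cannot be avoided in (3) (Example \ref{ex:nine}).

Theorem \ref{thm:main} rests on an analogue of the local invariant cycle theorem that needs no hypothesis on singularities, multiplicities or codimension.

\begin{theorem}\label{thm:kernel}
Let $\calE$ be a nef vector bundle of rank $r$ on a compact K\"ahler manifold $Y$ of dimension $n$. Let $i\colon Z\hookrightarrow Y$ be the zero locus of any holomorphic section, and let $[Z]\in H_{2n-2r}(Z)$ be the localized top Chern class. Then for every $x\in H^*(Y)$,
\[c_r(\calE)\cup x=0\ \text{ in }H^*(Y)\quad\Longleftrightarrow\quad i^*x\cap[Z]=0\ \text{ in }H_*(Z).\]
Moreover, writing $D=-\cap[Z]\colon H^*(Z)\to H_*(Z)$, we have
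\[\im D=\im(Di^*)\oplus(\im D\cap\ker i_*).\]
\end{theorem}

When $Z$ fails to satisfy Poincar\'e duality, this computes the homology of \eqref{eq:mcs} at its two middle terms (Remark \ref{rem:defect}). It also gives the sequence in higher codimension and on singular varieties.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item In the setting of Theorem \ref{thm:kernel}, parts \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} hold for the sequence
\begin{equation}\label{eq:mcsr}
\to H^k_c(U)\xrightarrow{j_!}H^k(Y)\xrightarrow{c_r(\calE)}H^{k+2r}(Y)(r)\xrightarrow{j^*}H^{k+2r}(U)(r)\xrightarrow{\delta}H^{k+2}_c(U)\to,
\end{equation}
where Poincar\'e duality again means that $D$ is bijective.
\item Let $\pi\colon Y\to B$ be a morphism of possibly singular projective varieties, and let $\calE$ and its section be pulled back from a nef bundle with a section on $B$. Then Theorem \ref{thm:kernel} holds for intersection cohomology, with $D$ as defined in Section \ref{sec:leray}. If this $D$ is bijective, then the intersection cohomology version of \eqref{eq:mcsr} is an exact sequence of mixed Hodge structures on the graded pieces of the perverse Leray filtration. This applies to general linear sections of $B$ of any codimension.
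\end{enumerate}
\end{theorem}

We prove the converse statements only for projective $Y$. We make no claim about the mirror conjecture of \cite{DT}.

\subsection{Relationship to other work}
The proof in \cite{DT} uses the decomposition theorem \cite{BBD} and the Hard Lefschetz Theorem for perverse cohomology groups \cite{dCM}. Both require a morphism. When the linear system of $Z$ is base point free, Theorem \ref{thm:kernel} can be deduced from \cite{DT} by specializing from a general member. No such argument is available for a rigid divisor. For extensions of the classical Clemens-Schmid sequence to singular degenerations, see Kerr and Laza \cite{KL}.

Much is known about the action of a nef class on cohomology. The descent lemma of Cattani, Kaplan and Schmid \cite{CKS} applies to it, as Cattani explained in \cite{Cat}. Amini, Huh and Larson \cite{AHL} proved a decomposition theorem for nef classes acting on Lefschetz modules, and on $H^*(Y)$ our filtration is their perverse filtration. Hu \cite{Hu} has described kernels of products of nef classes under lefness hypotheses, and Li and Zheng \cite{LZ} study Hodge-Riemann relations for nef bundles. Our concern is the relation between this action and the topology of the zero locus of a section. To our knowledge Theorem \ref{thm:kernel} is new.

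For a smooth divisor, the splitting in Theorem \ref{thm:kernel} is the counterpart of the splitting of vanishing cycles as $\im(\mathrm{can})\oplus\ker(\mathrm{var})$, due to Saito \cite[Lemme 5.2.15]{Sa88} and Kashiwara and Kawai \cite{KK}. Those arguments use that both composites of $\mathrm{can}$ and $\mathrm{var}$ equal the nilpotent operator. The analogous relation fails on the normalization of a normal crossings divisor, and we replace it by a differential inequality for the Hodge metric.

Several ingredients are borrowed. Commutator identities like those of Lemma \ref{lem:adjoint} appear in the work of Saito \cite{Sa88} and of Guill\'en and Navarro Aznar \cite{GN}. Lemma \ref{lem:monotone} is a form of Schmid's boundedness of invariant classes \cite{Sch}; for a simple proof of that result compare Sabbah and Schnell \cite[Section 6.1]{SS}. Passing to $\bP(\calE)$ to study $c_r(\calE)$ goes back to Bloch and Gieseker \cite{BG}. The use of intersection cohomology in Proposition \ref{prop:converse} follows Bj\"orner and Ekedahl \cite{BE}.

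\subsection{Structure of the paper}
Section \ref{sec:metric} computes how the Hodge metric varies when the K\"ahler class moves in a nef direction. Section \ref{sec:kernel} uses this to prove Theorem \ref{thm:kernel}. In Section \ref{sec:sequence} we construct the sequence and show that Poincar\'e duality is necessary. Section \ref{sec:perverse} treats the filtration and singular varieties. Section \ref{sec:examples} contains examples.

\subsection{Notation and assumptions}
Coefficients are rational unless we say otherwise. Except in Section \ref{sec:leray}, we keep the following notation.
\begin{itemize}
\item $Y$ is a connected compact K\"ahler manifold of dimension $n$. A class is \emph{nef} if it lies in the closure of the K\"ahler cone.
\item $\calE$ is a vector bundle of rank $r\geq1$ on $Y$, and $d=n-r$. We assume that $\calE$ is \emph{nef}, meaning that $\calO(1)$ is nef on the bundle $\bP(\calE)$ of rank one quotients. We write $e$ for cup product with $c_r(\calE)$, and $L$ in place of $e$ when $r=1$.
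\item $s$ is a section of $\calE$, with zero locus $i\colon Z\hookrightarrow Y$ and complement $j\colon U\hookrightarrow Y$.
\item $G^k:=H^{k+2r}(Y,U)(r)\cong H_{2d-k}(Z)(-d)$.
\item $e_s\in G^0$ is the pull-back by $s$ of the Thom class of $\calE$. It corresponds to $[Z]$, and $D\colon H^k(Z)\to G^k$ is cup product with $e_s$. If $\dim Z=d$, then $[Z]$ is the class of the zero scheme of $s$ \cite[Sections 14.1 and 19.2]{Ful}.
\end{itemize}
We have $e=i_*Di^*$, and there are two localization sequences
\begin{gather}
\to H^k_c(U)\xrightarrow{j_!}H^k(Y)\xrightarrow{i^*}H^k(Z)\xrightarrow{\partial}H^{k+1}_c(U)\to,\label{eq:loc1}\\
\to G^k\xrightarrow{i_*}H^{k+2r}(Y)(r)\xrightarrow{j^*}H^{k+2r}(U)(r)\xrightarrow{\res}G^{k+1}\to.\label{eq:loc2}
\end{gather}
Both are exact sequences of mixed Hodge structures. The weights of $H^k(Z)$ are at most $k$, and those of $G^k$ are at least $k$. See \cite{Del}, and \cite{Fuj} for the K\"ahler case.

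\section{The Hodge metric along a nef ray}\label{sec:metric}

In this section coefficients are real, and $X$ is a finite disjoint union of compact K\"ahler manifolds of the same dimension $m$. Each component is given a positive weight, and $\int_X$ denotes the weighted sum of the integrals over the components.

\subsection{Adjoint operators}
Let $\omega$ be a K\"ahler class, regarded as an operator on $H^*(X)$. Let $h$ act on $H^k(X)$ by $k-m$, and let $\Lambda$ be the dual Lefschetz operator, so that $[\omega,\Lambda]=h$ and $(\omega,h,\Lambda)$ is an $\mathfrak{sl}_2$-triple. Put
\[w=\exp(\omega)\exp(-\Lambda)\exp(\omega).\]
In any finite-dimensional representation of $\mathfrak{sl}_2$, a highest weight vector $v$ of weight $\lambda$ satisfies
\begin{equation}\label{eq:weyl}
w^{-1}v=\Lambda^\lambda v/\lambda!.
\end{equation}
Let $J$ be the Weil operator, which acts by $(\sqrt{-1})^{p-q}$ on $H^{p,q}$, and let $\epsilon$ act on $H^k(X)$ by $(-1)^{k(k+1)/2}J$. Weil's formula \cite[Proposition 1.2.31]{Huy} says that the Hodge star operator is $w\epsilon$. Hence
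\begin{equation}\label{eq:metric}
\langle x,y\rangle:=\int_X x\cup w\epsilon y
\end{equation}
is an inner product, the \emph{Hodge metric}. We write $\phi^\dagger$ for the adjoint of a map $\phi$.

\begin{lemma}\label{lem:adjoint}
\begin{enumerate}
\item Let $X'$ be a second such manifold, of dimension $m-1$, with a K\"ahler class also denoted $\omega$. Let $a\colon H^*(X)\to H^*(X')$ preserve degrees and commute with $\omega$ and $J$. Define its transpose $b$ by $\int_{X'}ax\cup y=\int_Xx\cup by$. Then
\[a^\dagger=[\Lambda,b],\qquad b^\dagger=[a,\Lambda].\]
\item If $L$ is cup product with a real $(1,1)$-class, then $L^\dagger=-\frac12[\Lambda,[\Lambda,L]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be $a$, $b$ or $L$. Its transpose $\phi^\vee$ is $b$, $a$ or $L$ respectively, and \eqref{eq:metric} gives
\[\phi^\dagger=\epsilon^{-1}(w^{-1}\phi^\vee w)\epsilon.\]
The map $\phi^\vee$ commutes with $\omega$. It is therefore a highest weight vector for the commutator action of $\mathfrak{sl}_2$, of weight $1$, $1$ or $2$ respectively. By \eqref{eq:weyl}, $w^{-1}\phi^\vee w$ equals $[\Lambda,b]$, $[\Lambda,a]$ or $\frac12[\Lambda,[\Lambda,L]]$. These maps commute with $J$ and have degrees $0$, $-2$ and $-2$. So the first commutes with $\epsilon$ and the other two anticommute with it.
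\end{proof}

\subsection{Variation of the metric}
Let $L$ be a nef class on $X$. Then $\omega_t=\omega+tL$ is K\"ahler for all $t\geq0$. From now on $\Lambda$, $w$, the metric and adjoints are those of $\omega_t$, and a dot denotes $d/dt$. Set
\[M:=[L,\Lambda].\]

\begin{lemma}\label{lem:variation}
For fixed $x,y\in H^*(X)$, the function $\langle x,y\rangle_t$ is rational in $t$, and
\[\frac{d}{dt}\langle x,y\rangle_t=-\langle x,My\rangle_t.\]
Moreover $M$ is self-adjoint and $\dot M=-[L,L^\dagger]$.
\end{lemma}

\begin{proof}
The operator $\Lambda$ is the unique solution of degree $-2$ of the linear equation $[\omega_t,\Lambda]=h$. So $\Lambda$, $w$ and the metric are rational in $t$, without poles on $[0,\infty)$.

As $L$ is a highest weight vector of weight $2$ (or zero), $M=-\ad_\Lambda L$ satisfies
\[[\omega_t,M]=-2L,\qquad wMw^{-1}=-M.\]
Thus $\dot\omega_t=\frac12[M,\omega_t]$. Differentiating $[\omega_t,\Lambda]=h$ gives $[\omega_t,\dot\Lambda]=-M$, while
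\[[\omega_t,[M,\Lambda]]=[-2L,\Lambda]+[M,h]=-2M.\]
Since $\ad_{\omega_t}$ is injective on operators of negative degree, $\dot\Lambda=\frac12[M,\Lambda]$. Now $w$ is a fixed noncommutative polynomial in $\omega_t$ and $\Lambda$, so
\[\dot w=\tfrac12[M,w]=-wM.\]
Because $M$ commutes with $\epsilon$, the formula for the derivative follows from \eqref{eq:metric}. Its left side is symmetric in $x$ and $y$, so $M$ is self-adjoint. Finally, $\dot\Lambda=\frac12[\Lambda,[\Lambda,L]]=-L^\dagger$ by Lemma \ref{lem:adjoint}, and $\dot M=[L,\dot\Lambda]$.
\end{proof}

\begin{lemma}\label{lem:monotone}
If $Lx=0$, then $\|x\|_t\leq\|x\|_0$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Assume $x\neq0$ and let $f(t)=\|x\|_t^2$. By Lemma \ref{lem:variation}, $\dot f=-\langle x,Mx\rangle$ and
\[\ddot f=\|Mx\|^2+\langle x,[L,L^\dagger]x\rangle=\|Mx\|^2+\|L^\dagger x\|^2-\|Lx\|^2\geq\|Mx\|^2.\]
The Cauchy-Schwarz inequality gives $f\ddot f\geq\dot f^2$, so $\dot f/f$ is nondecreasing. It tends to $0$ as $t\to\infty$, because $f$ is rational. Hence $\dot f\leq0$.
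\end{proof}

\section{The annihilator of a nef class}\label{sec:kernel}

We now prove Theorem \ref{thm:kernel}. The main case is that of a divisor with normal crossings.

\subsection{Normal crossings divisors}

\begin{proposition}\label{prop:snc}
Let $Z=\sum m_\alpha Z_\alpha$ be a nef divisor on $Y$ with all $m_\alpha>0$ and with simple normal crossings support. If $x\in H^*(Y,\bR)$ satisfies $Lx=0$, then $Di^*x=0$.
\end{proposition}

\begin{proof}
Order the components, write $Z_{\alpha\beta}=Z_\alpha\cap Z_\beta$, and set
\[X_0=Y,\qquad X_1=\coprod_\alpha Z_\alpha,\qquad X_2=\coprod_{\alpha<\beta}Z_{\alpha\beta}.\]
Give $Y$ weight $1$, give $Z_\alpha$ weight $m_\alpha$, and give $Z_{\alpha\beta}$ weight $m_\alpha m_\beta$. Fix a K\"ahler class $\omega$ on $Y$. The restrictions of $\omega_t=\omega+tL$ define Hodge metrics on each $H^*(X_p,\bR)$ for all $t\geq0$. Define
\[H^*(X_0)\xrightarrow{a}H^*(X_1)\xrightarrow{a'}H^*(X_2)\]
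by
\[(au)_\alpha=u|_{Z_\alpha},\qquad(a'y)_{\alpha\beta}=y_\beta|_{Z_{\alpha\beta}}-y_\alpha|_{Z_{\alpha\beta}},\]
and let $b$ and $b'$ be their transposes.

\emph{Step 1: commutation relations.} Let $i_\alpha\colon Z_\alpha\to Y$ and $i_{\beta\alpha}\colon Z_{\alpha\beta}\to Z_\alpha$ be the inclusions. With the convention $z_{\beta\alpha}=-z_{\alpha\beta}$, we have
\[by=\sum_\alpha m_\alpha i_{\alpha*}y_\alpha,\qquad(b'z)_\alpha=\sum_{\beta\neq\alpha}m_\beta i_{\beta\alpha*}z_{\beta\alpha}.\]
The projection formula and transversality give
\begin{align*}
(aby)_\alpha&=m_\alpha c_1(\calO(Z_\alpha))\cup y_\alpha+\sum_{\beta\neq\alpha}m_\beta i_\alpha^*i_{\beta*}y_\beta,\\
(b'a'y)_\alpha&=\sum_{\beta\neq\alpha}m_\beta\bigl(c_1(\calO(Z_\beta))\cup y_\alpha-i_\alpha^*i_{\beta*}y_\beta\bigr).
\end{align*}
Also $a'a=0$, and we may transpose this relation. Altogether,
\[ba=L\ \text{ on }H^*(X_0),\qquad ab+b'a'=L\ \text{ on }H^*(X_1),\qquad bb'=0.\]
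Take the commutator of the second relation with $\Lambda$, and apply Lemma \ref{lem:adjoint} to $(a,b)$ and to $(a',b')$. On $H^*(X_1)$ we obtain
\[M=-aa^\dagger+b^\dagger b+b'b'^\dagger-a'^\dagger a'.\]
Therefore every $y\in H^*(X_1)$ satisfies
\begin{equation}\label{eq:bochner}
-\langle y,My\rangle=\|a^\dagger y\|^2+\|a'y\|^2-\|by\|^2-\|b'^\dagger y\|^2.
\end{equation}

\emph{Step 2: $ax$ lies in $\im b'$.} Suppose it does not. Let $y_t$ be the element of $ax+\im b'$ that is orthogonal to $\im b'$ in the metric of $\omega_t$. It depends smoothly on $t$, and $g(t):=\|y_t\|_t^2$ is positive for all $t\geq0$.

By construction $b'^\dagger y_t=0$, and $by_t=bax=Lx=0$. Furthermore $\dot y_t$ lies in $\im b'$, so it is orthogonal to $y_t$. Lemma \ref{lem:variation} and \eqref{eq:bochner} now give
\[\dot g=-\langle y_t,My_t\rangle_t\geq\|a^\dagger y_t\|_t^2.\]
On the other hand, $g=\langle ax,y_t\rangle_t=\langle x,a^\dagger y_t\rangle_t$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:monotone},
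\[g^2\leq\|x\|_t^2\,\|a^\dagger y_t\|_t^2\leq\|x\|_0^2\,\dot g.\]
Thus the derivative of $1/g$ is at most $-\|x\|_0^{-2}$ on all of $[0,\infty)$. This is impossible for a positive function.

\emph{Step 3: conclusion.} Write $ax=b'z$, and let $\nu\colon X_1\to Z$ be the natural map. For any $u\in H^*(Z,\bR)$ we have $a'\nu^*u=0$, so
\[\int_{[Z]}u\cup i^*x=\int_{X_1}\nu^*u\cup b'z=\int_{X_2}a'\nu^*u\cup z=0.\]
Hence the homology class $Di^*x$ vanishes.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Since $e=i_*Di^*$, only the forward implication of the equivalence needs proof. Let $ex=0$. We must show that $x\cup e_s=0$ in $H^*(Y,U)$. This is clear if $s=0$, so assume $s\neq0$.

Suppose first that $r=1$. By resolution of singularities, there is a composition $\mu\colon Y'\to Y$ of blow-ups along smooth centres such that $\mu^*Z$ has simple normal crossings support. The manifold $Y'$ is K\"ahler and $\mu^*Z$ is nef. Proposition \ref{prop:snc} shows that $\mu^*(x\cup e_s)=0$ in $H^*(Y',\mu^{-1}U)$. As $\mu$ has degree one, push-forward is a left inverse of $\mu^*$ on these relative groups. Hence $x\cup e_s=0$.

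For general $r$, let $p\colon X=\bP(\calE)\to Y$, with tautological sequence
\[0\to\calK\to p^*\calE\to\calO(1)\to0,\]
and let $\xi=c_1(\calO(1))$. Let $s'$ be the image of $p^*s$ in $\calO(1)$, and let $U'\subset p^{-1}U$ be the set where $s'\neq0$. Choose a smooth splitting of the sequence and write $p^*s=(\kappa,s')$. The sections $(\tau\kappa,s')$, for $0\leq\tau\leq1$, do not vanish on $U'$. So multiplicativity of Thom classes gives
\[p^*e_s=c_{r-1}(\calK)\cup e_{s'}\quad\text{in }H^{2r}(X,U').\]
The class $p^*x\cup c_{r-1}(\calK)$ is annihilated by the nef class $\xi$, because $p^*c_r(\calE)=c_{r-1}(\calK)\cup\xi$. By the rank one case it is annihilated by $e_{s'}$. Therefore $p^*(x\cup e_s)=0$.

It remains to see that $p^*\colon H^*(Y,U)\to H^*(X,U')$ is injective. Suppose $p^*v=0$. Since $H^*(Y)$ injects into $H^*(X)$, the class $v$ is the coboundary of some $u\in H^*(U)$. Then $p^*u\in H^*(U')$ extends to a class $\sum_k\xi^k\cup p^*y_k$ on $X$, with $y_k\in H^*(Y)$. The class $\xi$ vanishes on $U'$, and $U'\to U$ is a bundle of affine spaces. It follows that $u=y_0|_U$, so $v=0$.

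We have now proved that
\begin{equation}\label{eq:ker}
\ker e=\ker(Di^*).
\end{equation}
If $x\in\ker e$ and $u\in H^*(Z)$, then $\int_Yx\cup i_*Du=\int_{[Z]}i^*x\cup u=0$ by \eqref{eq:ker}. By Poincar\'e duality on $Y$, the orthogonal complement of $\ker e$ is $\im e$. Thus $\im(i_*D)\subset\im e$. The reverse inclusion is clear, so
\begin{equation}\label{eq:im}
\im e=\im(i_*D).
\end{equation}
Equation \eqref{eq:ker} says that $\im(Di^*)$ meets $\ker i_*$ trivially. Equation \eqref{eq:im} says that $\im(Di^*)$ and $\im D\cap\ker i_*$ together span $\im D$.
\end{proof}

\section{The mirror Clemens-Schmid sequence}\label{sec:sequence}

The two propositions of this section prove Theorem \ref{thm:general}(1). Taking $r=1$ gives parts (1) and (2) of Theorem \ref{thm:main}. Note that every component of $Z$ has dimension at least $d$. So if $H^k(Z)=0$ for all $k>2d$, then $Z$ is empty or of pure dimension $d$.

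\subsection{Exactness}

\begin{proposition}\label{prop:exact}
If $D$ is bijective, then \eqref{eq:mcsr} is an exact sequence of mixed Hodge structures, where $\delta$ is the composite
\[H^{k+2r}(U)(r)\xrightarrow{\res}G^{k+1}\xrightarrow{D^{-1}}H^{k+1}(Z)\xrightarrow{\partial}H^{k+2}_c(U).\]
\end{proposition}

\begin{proof}
By the observation above, $[Z]$ is the class of a cycle of dimension $d$. Then $D$ is a linear combination of pull-backs to resolutions of the components of $Z$ followed by push-forwards. So $D$, and hence $\delta$, is a morphism of mixed Hodge structures.

By \eqref{eq:ker} and \eqref{eq:loc1}, we have $\ker e=\ker i^*=\im j_!$. By \eqref{eq:im} and \eqref{eq:loc2}, we have $\im e=\im i_*=\ker j^*$. Finally, Theorem \ref{thm:kernel} gives
\[H^*(Z)=\im i^*\oplus D^{-1}(\ker i_*)=\ker\partial\oplus D^{-1}(\im\res).\]
Hence $\partial D^{-1}$ maps $\im\res$ isomorphically onto $\im\partial$. It follows that $\ker\delta=\ker\res=\im j^*$ and $\im\delta=\im\partial=\ker j_!$.
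\end{proof}

\begin{remark}\label{rem:defect}
For an arbitrary section $s$, the maps $j_!$, $e$, $j^*$ still form a complex. Equations \eqref{eq:ker} and \eqref{eq:im} identify its homology:
\[\ker e/\im j_!\cong\im i^*\cap\ker D,\qquad\ker j^*/\im e\cong G^*/(\im D+\ker i_*).\]
So \eqref{eq:mcsr} is exact at $H^k(Y)$ whenever $D$ is injective in degree $k$. It is exact at $H^{k+2r}(Y)(r)$ whenever $D$ is surjective in degree $k$.
\end{remark}

\subsection{Necessity of Poincar\'e duality}
We recall two facts about a projective variety $V$ of pure dimension $d$.
\begin{itemize}
\item The natural map $\iota\colon H^k(V)\to\IH^k(V)$ is an $H^*(V)$-linear morphism of mixed Hodge structures, compatible with the pairings defined by the fundamental classes of the components \cite{Sa90}. Its kernel is $W_{k-1}H^k(V)$ \cite{Web}.
\item For each irreducible component $V_\alpha$ and each ample class, $\IH^*(V_\alpha)$ satisfies the Hard Lefschetz Theorem and the Hodge-Riemann relations \cite{Sa88,dCM}.
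\end{itemize}

\begin{proposition}\label{prop:converse}
Suppose that $Y$ is projective and that \eqref{eq:mcsr} is exact for some morphisms of mixed Hodge structures $\delta$. Then $D$ is bijective.
\end{proposition}

\begin{proof}
Exactness at the two terms involving $U$, together with \eqref{eq:loc1} and \eqref{eq:loc2}, gives isomorphisms of mixed Hodge structures
\[\ker\bigl(i_*\colon G^k\to H^{k+2r}(Y)(r)\bigr)\cong\coker\bigl(i^*\colon H^k(Y)\to H^k(Z)\bigr).\]
The left side has weights at least $k$ and the right side has weights at most $k$. So both are pure of weight $k$, and therefore so is $H^k(Z)$.

Exactness at the other two terms shows that $i^*|_{H^k(Y)}$, $e|_{H^k(Y)}$ and $i_*|_{G^k}$ have the same rank. Combining this with the isomorphism above, we find
\begin{equation}\label{eq:betti}
\dim H^k(Z)=\dim G^k=\dim H^{2d-k}(Z)\quad\text{for all }k.
\end{equation}
We may assume that $Z$ is nonempty. Then it has pure dimension $d$, and $[Z]=\sum m_\alpha[Z_\alpha]$ with all $m_\alpha>0$.

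By purity, $\iota$ embeds $H^*(Z)$ as a Hodge substructure $A$ of $\bigoplus_\alpha\IH^*(Z_\alpha)$, stable under an ample class $\omega$. Give this sum the intersection pairing weighted by the $m_\alpha$, which still satisfies the Hodge-Riemann relations. For $k\leq d$, the map $\omega^{d-k}\colon A^k\to A^{2d-k}$ is injective by Hard Lefschetz, so it is bijective by \eqref{eq:betti}.

Thus $A$ has its own Lefschetz decomposition, whose primitive parts are Hodge substructures of the primitive parts of $\bigoplus_\alpha\IH^*(Z_\alpha)$. The Hodge-Riemann forms are definite on them, so the pairing is nondegenerate on $A$. On $A\cong H^*(Z)$ this pairing is $\int_{[Z]}u\cup v$. Hence $D$ is bijective.
\end{proof}

\section{The perverse filtration}\label{sec:perverse}

We first treat the case in which a morphism is given. We then construct the filtration for an arbitrary nef divisor satisfying Poincar\'e duality.

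\subsection{The perverse Leray filtration}\label{sec:leray}
In this subsection $\pi\colon Y\to B$ is a morphism of irreducible projective varieties, both possibly singular. Let $s$ be a section of a nef bundle of rank $r$ on $B$, with zero locus $i\colon C\hookrightarrow B$, and put $U=\pi^{-1}(B-C)$.

For a constructible complex $K$ on $B$, the pull-back $e_s$ of the Thom class defines a morphism
\[i^*K\longrightarrow i^*K\otimes i^!\bQ_B(r)[2r]\longrightarrow i^!K(r)[2r].\]
We obtain maps
\begin{equation}\label{eq:K}
\bH^k(B,K)\xrightarrow{i^*}\bH^k(C,i^*K)\xrightarrow{D}\bH^{k+2r}(C,i^!K)(r)\xrightarrow{i_*}\bH^{k+2r}(B,K)(r),
\end{equation}
which are natural in $K$ and whose composite is $e$.

Normalize $\IC_Y$ to be $\bQ$ in degree $0$ on the smooth locus of $Y$. The maps meant in Theorem \ref{thm:general}(2) are \eqref{eq:K} for $K=R\pi_*\IC_Y$. When $Y$ is smooth, base change identifies them with the maps used so far.

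\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $\mu\colon Y'\to Y$ be a projective resolution. By the decomposition theorem \cite{BBD}, $K=R\pi_*\IC_Y$ is a direct summand of $R(\pi\mu)_*\bQ_{Y'}$, and
\[K\cong\bigoplus_lK_l[-l],\qquad K_l:={}^{\mathfrak p}\mathcal H^l(K).\]
Theorem \ref{thm:kernel}, applied on $Y'$, gives \eqref{eq:ker} and \eqref{eq:im} for the complex $R(\pi\mu)_*\bQ_{Y'}$. By naturality both identities pass to direct summands. They therefore hold for $K$ and for every $K_l$, and this is the assertion of Theorem \ref{thm:kernel} for these complexes.

If $D$ is bijective for $K$, then it is bijective for each $K_l$. The exactness argument of Proposition \ref{prop:exact} uses only \eqref{eq:ker}, \eqref{eq:im} and the localization sequences. So it gives an exact sequence for each $K_l[-l]$, and their direct sum is the sequence for $K$. Restriction to $B-C$ is exact for the perverse $t$-structure. Hence on each of $\IH^*(Y)$, $\IH^*(U)$ and $\IH^*_c(U)$, the step $P_l$ of the perverse Leray filtration is the sum of the contributions of the $K_{l'}[-l']$ with $l'\leq l$. This proves exactness on graded pieces.

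The perverse truncations, the Thom class and the maps \eqref{eq:K} all lift to the derived category of mixed Hodge modules \cite{Sa90}. So all the maps are morphisms of mixed Hodge structures.

Finally, a general linear section of codimension $r$ is the zero locus of a section of $\calO_B(1)^{\oplus r}$, and it is transverse to a Whitney stratification adapted to $K$. In that case $i^*K\to i^!K(r)[2r]$ is an isomorphism \cite[Lemma 3.5.4]{dCM}, so $D$ is bijective.
\end{proof}

\subsection{The filtration of a nef divisor}
We return to a compact K\"ahler manifold $Y$, and let $Z$ be an effective nef divisor satisfying Poincar\'e duality.

\begin{definition}
Decompose the graded $\bQ[L]$-module $H^*(Y)$ into \emph{strings} with bases $x,Lx,\dots,L^mx$, where $x\in H^k(Y)$ and $L^{m+1}x=0$. The \emph{level} of such a string is $k+m$. Define $P_lH^*(Y)$ to be the sum of the strings of level at most $l$.
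\end{definition}

Equivalently,
\[P_lH^k(Y)=\sum_{q\geq0}L^q\bigl(H^{k-2q}(Y)\cap\ker L^{l-k+2q+1}\bigr),\]
where terms with $l-k+2q<0$ are omitted. So $P_\bullet$ is independent of choices and consists of Hodge substructures. It is the reindexed cup-product filtration of \cite[Section 2.4]{DT}; see also \cite{AHL}.

To extend it to $U$, we use that a real mixed Hodge structure with weights in $\{k,k+1\}$ splits uniquely and functorially. Indeed, the complement to $W_k$ is the real form of $\bigoplus_{p+q=k+1}F^p\cap\overline{F^q}$.

\begin{proposition}\label{prop:filtration}
There are unique finite increasing filtrations $P_\bullet$ of $H^*(U,\bR)$ and $H^*_c(U,\bR)$ by real mixed Hodge substructures such that:
\begin{enumerate}
\item $P_{k-1}H^k(U,\bR)=0$ and $P_kH^k_c(U,\bR)=H^k_c(U,\bR)$ for all $k$;
\item the maps in \eqref{eq:mcs} preserve $P_\bullet$, and \eqref{eq:mcs} is exact on each $\Gr^P_l$.
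\end{enumerate}
\end{proposition}

\begin{proof}
As $D$ is bijective, $H^k(Z)$ and $G^k$ are pure of weight $k$. By \eqref{eq:loc1} and \eqref{eq:loc2} there are therefore unique splittings of real mixed Hodge structures
\[H^k(U,\bR)=\im j^*\oplus S^k,\qquad H^k_c(U,\bR)=\ker j_!\oplus T^k,\]
whose summands are pure of weights $k$, $k+1$ and $k-1$, $k$ respectively. By Proposition \ref{prop:exact}, \eqref{eq:mcs} is the direct sum of the isomorphisms $\delta\colon S^k(1)\to\ker j_!$ and the exact sequences
\begin{equation}\label{eq:strings}
0\to T^k\to H^k(Y,\bR)\xrightarrow{L}H^{k+2}(Y,\bR)(1)\to(\im j^*)(1)\to0.
\end{equation}

Give $T^k\cong\ker L$ the subspace filtration and $\im j^*\cong\coker L$ the quotient filtration. Place $S^k$ and $\ker j_!\subset H^k_c(U,\bR)$ in level $k$. The sequences \eqref{eq:strings} split as a sum over the strings, each of which lies in a single level. This proves (2). A string that begins in degree $k$ has level at least $k$, and a string that ends in degree $k$ has level at most $k$. This proves (1).

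For uniqueness, suppose that filtrations satisfying (1) and (2) are given. By (2), every map in \eqref{eq:mcs} is strict for $P_\bullet$. By functoriality of the splittings, each $P_l$ is the sum of its intersections with the two summands. Strictness of $j^*$ and $j_!$ determines these intersections for $\im j^*$ and $T^k$. Strictness of $\delta$ shows that the filtrations on $S^k$ and $\ker j_!$ correspond to each other, and (1) then forces both to be concentrated in level $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The filtration is the one in Proposition \ref{prop:filtration}. Suppose that $Y$ is projective and $Z=\pi^*C$, with $C$ an effective ample divisor on a projective variety $B$. We may replace $B$ by $\pi(Y)$.

By the Hard Lefschetz Theorem for perverse cohomology groups \cite[Theorem 2.1.4]{dCM}, the map $L^q\colon\bH^{-q}(B,K_l)\to\bH^q(B,K_l)$ is bijective for all $q\geq0$. So $\bH^*(B,K_l[-l])$ is a sum of strings of level $l$, and the two filtrations agree on $H^*(Y)$.

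On $H^*(U)$ and $H^*_c(U)$, the perverse Leray filtrations satisfy condition (2) of Proposition \ref{prop:filtration} by Theorem \ref{thm:general}(2). They satisfy condition (1) by Artin vanishing on the affine variety $B-C$ \cite[Section 4.1]{BBD}. Uniqueness completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

These examples test the hypotheses of our theorems.

\subsection{Surfaces}

\begin{example}\label{ex:nine}
Blow up nine distinct points on a smooth plane cubic, and let $Z\subset Y$ be the strict transform of the cubic. Choose the points so that the degree zero bundle $N=\calO_Y(Z)|_Z$ is not torsion. Then $Z$ is smooth and nef, but no multiple of it moves. Theorem \ref{thm:main} applies, although there is no fibration.

Let $z\in H^2(Y)$ be the class of $Z$. Then $P_1H^2(Y)=\bQ z$ and $P_2H^2(Y)=z^\perp$, and there is an extension
\[0\to H^1(Z)\to H^2_c(U)\to z^\perp\to0.\]
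The real Hodge substructure $P_1H^2_c(U,\bR)$ maps isomorphically onto $\bR z$. If it were defined over $\bQ$, the extension would split over $\bQ z$. But by Carlson's description \cite{Car}, its class over $\bQ z$ is that of $N$ in $\mathrm{Pic}^0(Z)\otimes\bQ$, which is nonzero. By the uniqueness in Proposition \ref{prop:filtration}, no rational filtration has the properties listed there.
\end{example}

\begin{example}
Special hyperplane sections can fail in two different ways.

Let $Z=F_1+F_2$ be a tangent plane section of a smooth quadric surface, and let $x$ be the class of $F_1-F_2$. Then $Lx=0$ and $i^*x\neq0$, so \eqref{eq:mcs} is not exact at $H^2(Y)$. Nevertheless $Di^*x=0$ in $H_0(Z)$, as Theorem \ref{thm:kernel} requires.

Let instead $Z$ be an irreducible nodal cubic in $Y=\bP^2$. Now \eqref{eq:mcs} is exact at the terms involving $Y$. Exactness at the other terms would require an isomorphism from $H^2(U)(1)\cong\bQ(-1)$ to $H^2_c(U)\cong\bQ(0)$, and these Hodge structures have different weights.
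\end{example}

\subsection{Higher dimensions}

\begin{example}\label{ex:cubic}
The cubic surface $Z=\{x_0^2x_2=x_1^2x_3\}\subset\bP^3$ has two branches along a line, so it is not a rational homology manifold. Its normalization $\nu\colon\tilde Z\to Z$ is a smooth cubic scroll. The map $\nu$ is an isomorphism away from the line, over which it is a double cover by a smooth conic. This cover is an isomorphism on rational cohomology, and hence so is $\nu$. Thus $Z$ satisfies Poincar\'e duality and \eqref{eq:mcs} is exact.
\end{example}

\begin{example}\label{ex:notnef}
Let $Y$ be the blow-up of $\bP^3$ along a smooth curve of positive genus, and let $Z$ be the exceptional divisor. It is smooth and connected, but not nef. The restriction $H^3(Y)\to H^3(Z)$ is an isomorphism of nonzero spaces, while $H^5(Y)=0$. So \eqref{eq:mcs} is not exact at $H^3(Y)$.
\end{example}

\begin{example}
A smooth divisor is nef exactly when its normal bundle is nef. In higher codimension, a nef normal bundle does not suffice for \eqref{eq:mcsr} to be exact, with the class of $Z$ in place of $c_r(\calE)$.

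Let $Z=(\bP^1)^3$, with standard generators $u_1,u_2,u_3\in H^2(Z)$. Embed it in $Y=\bP^7\times\bP^{23}$ using the complete linear systems of
\[h_1=u_1+u_2+u_3,\qquad h_2=u_1+2u_2+3u_3.\]
Since $Y$ is homogeneous, the normal bundle is globally generated. In the basis $u_1u_2,u_1u_3,u_2u_3$, the classes $h_1^2$, $h_1h_2$, $h_2^2$ have coordinates $(2,2,2)$, $(3,4,5)$, $(4,6,12)$, so they are linearly independent. Thus $i^*H^4(Y)$ has dimension $3$, while $i^*H^2(Y)$ has dimension $2$. Hence there is $x\in H^4(Y)$ such that $i^*x$ is nonzero and orthogonal to $i^*H^2(Y)$. This $x$ is annihilated by the class of $Z$, but does not lie in the image of $j_!$.
\end{example}

\end{document}
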